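\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Continua in escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10, 30D05, 54F15}
\keywords{escaping set, cosine family, Speiser class, path-connected, spider's web}

\begin{abstract}
We prove that the escaping set of $ae^z+be^{-z}$ is path-connected if and only if it is a spider's web, if and only if it contains one of the two critical values. The same holds for the fast escaping set. For $\cosh$ this answers a question of Lasse Rempe. Necessity follows from a general theorem: if a transcendental entire function has finite order and finitely many singular values, none of which escapes, then every non-degenerate continuum in its escaping set is an arc of a single hair.
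\end{abstract}

\maketitle

\section{Introduction}

We study the \textit{escaping set}
$$I(f)=\{z\in\C:f^n(z)\to\infty\}$$
of a transcendental entire function $f$, together with the \textit{fast escaping set} $A(f)\subset I(f)$. Our main examples are the \textit{cosine maps} $f(z)=ae^z+be^{-z}$, where $ab\neq0$. These have two critical values and no finite asymptotic value. So they belong to the \textit{Speiser class} $\mathcal S$ of transcendental entire functions with finitely many singular (that is, critical or asymptotic) values. They also belong to the larger \textit{Eremenko--Lyubich class} $\mathcal B$, in which the singular values need only form a bounded set.

If $f\in\mathcal B$ has finite order, then every escaping point is joined to $\infty$ by a curve in $I(f)$ \cite{rrrs}. This was first proved for exponential maps \cite{sz} and cosine maps \cite{ros}. The curves are known as \textit{hairs}, and we ask when it is possible to travel from one hair to another inside $I(f)$. A subset of $\C$ is
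\begin{itemize}
\item a \textit{continuum} if it is non-empty, compact and connected; and
\item a \textit{spider's web} \cite{rs} if it is connected and contains the boundaries of an increasing sequence of bounded simply connected domains whose union is $\C$.
\end{itemize}
Connectedness alone says little about this question. The set $I(e^z)$ is connected \cite{rem11}, and yet F\"orster, Rempe and Schleicher showed that for every exponential map the path components of the escaping set are single curves \cite[Corollary 4.3]{frs}.

Sixsmith proved that $I(f)$ is not a spider's web if $f\in\mathcal B$ has a finite logarithmic asymptotic value, and he conjectured the same for all $f\in\mathcal B$ \cite{six}. Rempe recently disproved the conjecture by showing that $A(\cosh)$ and $I(\cosh)$ are spiders' webs \cite{rem24}. His proof does not produce curves, and he asked whether these two sets are path-connected \cite[Question 4.1]{rem24}. He noted that no path-connected escaping set seemed to be known in $\mathcal B$. His theorem extends to certain other functions whose critical points are all fast escaping \cite[Theorem 4.2]{rem24}, and he also asked how far its hypotheses can be weakened.

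In this paper we answer the first question affirmatively, and we settle the second for the whole cosine family. If $f$ is any cosine map and $E$ is $I(f)$ or $A(f)$, then (Theorem \ref{cosine})
\begin{align*}
E\text{ is path-connected}&\iff E\text{ is a spider's web}\\
&\iff E\text{ contains a critical value}.
\end{align*}
Thus one critical value suffices, whatever the other one does. Necessity is the harder direction, and we prove it for every $f\in\mathcal S$ of finite order: if $E$ contains no singular value, then every non-degenerate continuum in $E$ is an arc of one hair (Theorem \ref{main}). The singular orbits are otherwise arbitrary, and may for instance be dense. For non-escaping singular values this extends \cite[Corollary 4.3]{frs} from exponential maps to all such functions, and from paths to continua. It follows that Sixsmith's conjecture is true for every $f\in\mathcal S$ of finite order which has no escaping critical value.

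Our construction of paths takes a cue from Lipham's proof that the points of the Julia set outside $A(f)$ form a zero-dimensional space, for attracting and parabolic exponential maps \cite{lip}. He takes barriers made of fast escaping points and Fatou points, which go back to \cite{evd,er}, and pulls them back from late times in an orbit. He controls the result by comparing that orbit with the faster orbits on the same hair. To build paths we pull back barriers infinitely often, with a curve through an escaping critical point in the role of the Fatou set. To exclude continua we also compare orbits on a hair, and show that a non-uniformly escaping limit of arcs must follow each hair that it meets towards the slower orbits.

\subsection*{Structure of the paper}
Section 2 contains definitions and two estimates. Hairs are described in Section 3, and Section 4 has four lemmas about limits of their subarcs. The general theorem is proved in Section 5. Section 6 treats the cosine family.

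\section{Formal definitions}

Throughout the paper $f\in\mathcal S$ has finite order. We let $S$ be the finite set consisting of the singular values of $f$ and two periodic points. We measure size by
$$\ell(z)=\log(e+|z|)\geq1.$$
Finite order means that $\log\ell(f(z))=O(\ell(z))$.

\subsection{Definitions of $A(f)$ and $E$}
Let $M(r)=\max_{|z|=r}|f(z)|$, and take $r_0>0$ with $M(r)>r$ for all $r\geq r_0$. A point $z$ belongs to $A(f)$ if there is $k\geq0$ such that $|f^{k+n}(z)|\geq M^n(r_0)$ for all $n\geq0$. The choice of $r_0$ is immaterial; see \cite{bh,rs}.

The letter $E$ always stands for one of the sets $I(f)$ and $A(f)$. In both cases $f^{-1}(E)=E$, and $E$ lies in the Julia set \cite{el}.

\subsection{Definition of fundamental domains}
Fix $R_0>1$ with $S\cup\{f(0)\}\subset\{|z|<R_0\}$. The components of $\{|f|>R_0\}$ are the \textit{tracts} of $f$. Each is mapped onto $\{|z|>R_0\}$ as a universal covering.

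There is a simple curve $\delta$ from the circle $\{|z|=R_0\}$ to $\infty$, otherwise outside that circle, along which $|f|<R_0$ and $\arg z=O(\log|z|)$. Indeed, the boundary of a tract for a slightly smaller radius satisfies both estimates by \cite[Theorem 5.6]{rrrs}, and it can be joined to $0$ in the connected set $\{|f|<R_0\}$. Put
$$W=\{|z|>R_0\}\setminus\delta,$$
and fix a point $p\in W$ and a branch of $\log$ on $W$. Then $\im\log z=O(\log|z|)$ on $W$. Note that $z\in W$ whenever $|z|>R_0$ and $|f(z)|>R_0$.

The components of $f^{-1}(W)$ are the \textit{fundamental domains}. Each fundamental domain $F$ is mapped conformally onto $W$. We write $b_F$ for the preimage of $p$ in $F$, and $\ell(F)=\ell(b_F)$.

On the tract containing $F$, take the branch of $\log f$ which maps $F$ onto $\log W$, and let $\psi_F$ be its inverse. By \cite[Lemma 1]{el},
\begin{equation}\label{expand}
\left|\frac{\psi_F'(\omega)}{\psi_F(\omega)}\right|\leq\frac{4\pi}{\re\omega-\log R_0}\qquad(\re\omega>\log R_0).
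\end{equation}
The same bound therefore holds for the gradient of $\ell\circ\psi_F$.

\begin{proposition}\label{size}
There is $C\geq1$ such that if $z$ lies in a fundamental domain $F$ and $|f(z)|\geq|p|$, then
$$C^{-1}\ell(z)\leq\ell(F)+\log\ell(f(z))\leq C\ell(z).$$
\end{proposition}

\begin{proof}
Join $\log p$ to $\log f(z)$ by a horizontal segment followed by a vertical one. The latter has length $O(\log|f(z)|)$. Integrating \eqref{expand} gives $|\ell(z)-\ell(F)|=O(1+\log\ell(f(z)))$, uniformly in $F$. This proves the first inequality. The second follows because $f$ has finite order.
\end{proof}

\begin{proposition}\label{loop}
For each $\eta\in\pi_1(\C\setminus S,p)$ there is $C_\eta$ such that if a lift of $\eta$ under $f$ joins $b_F$ to $b_{F'}$, then $\ell(F)\leq C_\eta\ell(F')$.
\end{proposition}

\begin{proof}
The map $f$ is a covering over $\C\setminus S$, and $f^{-1}(S)$ contains at least two points. So the lifts of a smooth representative of $\eta$ have bounded length in the hyperbolic metric of a fixed twice punctured plane. The density of that metric is at least a constant multiple of $1/((e+|z|)\ell(z))$. Hence $\log\ell$ varies by a bounded amount along each lift.
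\end{proof}

\section{Geometry of hairs}

\subsection{Orbits near infinity}
For $R'>R\geq|p|$ define the closed sets
$$Z=\{z:|f^n(z)|\geq R\text{ for all }n\geq0\},\qquad Z'=\{z:|f^n(z)|\geq R'\text{ for all }n\geq0\}.$$
If $z\in Z$, then every $f^n(z)$ lies in $W$, and hence in a fundamental domain. The sequence of these domains is the \textit{address} of $z$. Each entry is locally constant on $Z$.

We use the following consequence of the head-start condition of Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher. It is proved, in logarithmic coordinates, in \cite[Propositions 4.4 and 5.4, Lemma 5.2, Theorem 5.6]{rrrs}. The statement about $A(f)$ is from \cite[Section 3]{rrs}.

\begin{proposition}\label{known}
For every sufficiently large $R$ there is $R'>R$ such that the following hold.
\begin{enumerate}
\item[(i)] If $z\neq w$ in $Z$ have the same address, then $\ell(f^n(w))/\ell(f^n(z))$ tends to $\infty$ or to $0$. In the first case we write $z\prec w$, and then $w\in A(f)$.
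\item[(ii)] Every continuum in $Z$ is a point or an arc, and is a closed interval for $\prec$.
\item[(iii)] If $z\in Z'$, then $\{w\in Z:w\succeq z\}$ is a simple curve from $z$ to $\infty$.
\end{enumerate}
\end{proposition}

Fix such $R$ and $R'$. From now on $K\geq1$ is any number so large that
$$K\geq C^2+C\log K.$$

\begin{observation}\label{head}
If $z,w\in Z$ have the same address and $\ell(w)>K\ell(z)$, then $\ell(f^n(w))>K\ell(f^n(z))$ for all $n\geq0$. Consequently
\begin{equation}\label{compare}
z\preceq w\quad\Longrightarrow\quad\ell(f^n(z))\leq K\ell(f^n(w))\text{ for all }n\geq0.
\end{equation}
\end{observation}

\begin{proof}
If $\ell(f(w))\leq K\ell(f(z))$, then Proposition \ref{size} gives $\ell(w)\leq C^2\ell(z)+C\log K\leq K\ell(z)$. The first claim follows by induction. If the inequality in \eqref{compare} failed for one $n$, then it would fail for all larger $n$, contrary to $z\preceq w$.
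\end{proof}

Call a continuum $X\subset E$ \textit{uniform} if $f^n\to\infty$ uniformly on $X$. By Proposition \ref{known}(ii) and \eqref{compare}, this happens if and only if $f^n(X)\subset Z$ for some $n$.

\subsection{Hairs and tails}
\textit{From here to the end of Section 5 we assume that $E$ contains no singular value.} Then $E\cap S=\varnothing$.

Two points of $E$ are on the same \textit{hair} if some uniform continuum contains both. This is an equivalence relation. For $x,y$ on one hair we write $x\prec y$ if $f^n(x)\prec f^n(y)$ for all large $n$. The least element of a hair, if there is one, is its \textit{endpoint}.

\begin{proposition}\label{hairs}
The relation $\prec$ orders each hair linearly, and $f$ maps each hair onto a hair by an order isomorphism. The uniform continua are exactly the intervals $[x,y]$ of hairs, and these are points or arcs. The \emph{tail} $\gamma_x=\{y:y\succeq x\}$ of a point $x\in E$ is a simple curve from $x$ to $\infty$. It lies in $Z$ if $x\in Z'$.
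\end{proposition}

\begin{proof}
The map $f^n$ is a covering over the complement of the finite set $S\cup\dots\cup f^{n-1}(S)$, and this finite set misses $E$. So if $Y\subset E$ is an arc or a simple curve to $\infty$, then $f^n$ maps each component of $f^{-n}(Y)$ homeomorphically onto $Y$. In particular, by Proposition \ref{known}(ii), a high iterate of $f$ maps any given uniform continuum homeomorphically onto an interval in $Z$. Any finitely many points of a hair lie in one uniform continuum. Therefore $\prec$ is linear, $f$ is injective on hairs, and the uniform continua are the intervals. Lifting intervals shows that the image of a hair is a whole hair. Tails are obtained by lifting the curves of Proposition \ref{known}(iii), which lie in $E$ by (i).
\end{proof}

Different preimages of a point lie on different hairs, so there are infinitely many hairs. We also record that
\begin{equation}\label{convex}
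\begin{gathered}
\text{the closure of a non-empty bounded order-convex subset of a hair}\\
\text{is a Hausdorff limit of uniform continua.}
\end{gathered}
\end{equation}
Indeed, take the intervals spanned by the first $k$ points of a dense sequence in the subset.

Hairs and tails do not depend on $R$. All forward images of a tail tend to $\infty$, so the far end of each tail lies in $W$, and also in a single fundamental domain. After increasing $R$, we may assume that there are two tails in $W$, on different hairs, which begin in $\{|z|<R\}$. They prevent other hairs from winding.

\begin{proposition}\label{winding}
If $K$ is large enough, then the following holds. Let $\beta$ be a uniform continuum which meets a fundamental domain $F$, and on which $|f|\geq R$. If $w\in\beta$ and $|f(w)|=R$, then $\ell(w)\leq K\ell(F)$.
\end{proposition}

\begin{proof}
The set $f(\beta)$ lies on one hair, so it misses one of the two chosen tails. Let $\tau$ be the part of that tail from its last point on $\{|z|=R\}$ onwards. The curves $\exp^{-1}(\tau)$ cut $\{\re\omega\geq\log R\}$ into half-strips, each meeting the line $\{\re\omega=\log R\}$ in a segment of length $2\pi$.

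The domain $\log W$ meets only one of these curves, and its intersection with the line is bounded. So it meets only finitely many of the half-strips. The connected set $\psi_F^{-1}(\beta)$ lies in one of those. Hence $\psi_F^{-1}(w)$ lies in a fixed bounded part of the line, and \eqref{expand} bounds $|\ell(w)-\ell(F)|$ independently of $\beta$ and $F$.
\end{proof}

We fix such a $K$ until Section 6.

\subsection{The least rate of escape on a hair}
For $x\in E$ let $F_n(x)$ be the fundamental domain containing the far end of $\gamma_{f^n(x)}$. It depends only on the hair of $x$. If $f^{n+1}(\gamma_x)\subset Z$, then by connectedness $f^i(\gamma_x)\subset F_i(x)$ for all $i\geq n$.

Put $t_{m,m}=\ell(F_m(x))$, and $t_{n,m}=\ell(F_n(x))+\log t_{n+1,m}$ for $n<m$. These numbers increase with $m$. Their limits $t_n(x)\geq1$ satisfy
\begin{equation}\label{rec}
t_n(x)=\ell(F_n(x))+\log t_{n+1}(x).
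\end{equation}
They play the role of the minimal potentials in \cite{sz}.

\begin{proposition}\label{rate}
Let $x\in E$.
\begin{enumerate}
\item[(i)] If $f^{n+1}(\gamma_x)\subset Z$, then $t_n(x)\leq K\ell(f^n(y))$ for all $y\in\gamma_x$. In particular all the numbers $t_n(x)$ are finite.
\item[(ii)] If $t_n(x)\geq K\ell(R)$ for all $n\geq N$, then $f^N(x)\in Z$.
\item[(iii)] If $y\in E$, $Q\geq1$ and $\ell(F_n(x))\leq Q\ell(F_n(y))$ for all $n$, then $t_n(x)\leq2Qt_n(y)$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $m\geq n$. Proposition \ref{size} gives $t_{m,m}\leq K\ell(f^m(y))$. If $n\leq i<m$ and $t_{i+1,m}\leq K\ell(f^{i+1}(y))$, then it also gives $t_{i,m}\leq C\ell(f^i(y))+\log K\leq K\ell(f^i(y))$. Descend to $i=n$ and let $m\to\infty$.

(ii) We have $f^n(\gamma_x)\subset Z$ for large $n$. If $n\geq N$ and $f^{n+1}(\gamma_x)\subset Z$, then (i) shows that $f^n(\gamma_x)\subset Z$.

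(iii) Use the same descending induction on the numbers $t_{n,m}$, together with $Q+\log(2Q)\leq2Q$.
\end{proof}

\section{Key lemmas}

Call a compact set $X\subset E$ \textit{saturated} if $x\in X$ and $y\prec x$ imply $y\in X$. Finite unions, intersections, components and forward images of saturated sets are saturated. A saturated set remains so when we add an interval $[x,y]$ with $x$ in the set.

The first lemma shows how saturated sets arise. A related fact for exponential maps, proved by approximating a hair from both sides, is in \cite[Section 2]{rem11}.

\begin{lemma}\label{sat}
Let $L\subset E$ be a continuum which is a Hausdorff limit of uniform continua, but is not uniform. Then $L$ is saturated, and $t_n(x)\to\infty$ for every endpoint $x\in L$.
\end{lemma}

\begin{proof}
Let $\alpha_k\to L$ be uniform continua. Let $x\in L$ and $y\preceq x$, and choose $x_k\in\alpha_k$ with $x_k\to x$. Write $F_n=F_n(x)$ and $t_n=t_n(x)$. Fix $N$ such that $f^N(x),f^N(y)\in Z'$ and
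\begin{equation}\label{deep}
\ell(f^n(y))>K\ell(R)\quad\text{for all }n\geq N.
\end{equation}

Since $L$ is not uniform, there are infinitely many $m>N$ for which $f^m(L)$ meets $\{|z|<R\}$. For each such $m$ choose $k\geq m$ so large that $\alpha_k$ contains a point where $|f^m|<R$, and
$$f^n(x_k)\in F_n\cap\{|z|>R\}\quad\text{for }N\leq n\leq m.$$
Follow the arc $\alpha_k$ from $x_k$ towards that point, and stop as soon as one of $|f^N|,\dots,|f^m|$ equals $R$. Let $\beta_m$ be the arc traversed and $w_m$ its last point, and let $j_m\in[N,m]$ satisfy $|f^{j_m}(w_m)|=R$.

Pass to a subsequence along which $\beta_m\to\beta$, $w_m\to w$, and $j_m$ is either constant or tends to $\infty$. Then $\beta\subset L$ is a continuum containing $x$ and $w$, and $f^N(\beta)\subset Z$. So $\beta$ is an interval of the hair of $x$. We claim that $w\preceq y$.

If $j_m=j$ is constant, then $|f^j(w)|=R$. By \eqref{compare} and \eqref{deep} we cannot have $y\preceq w$. Thus $w\prec y$.

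Suppose that $j_m\to\infty$. Proposition \ref{winding}, applied to $f^{j_m-1}(\beta_m)$, shows that the inequality $\ell(f^n(w_m))\leq Kt_n$ holds for $n=j_m-1$. Let $N\leq n\leq j_m-2$. Both $|f^{n+1}|$ and $|f^{n+2}|$ are at least $R$ on $\beta_m$. Hence $f^{n+1}(\beta_m)\subset W$, and so $f^n(\beta_m)\subset F_n$. If the inequality holds for $n+1$, then Proposition \ref{size} and \eqref{rec} give
$$\ell(f^n(w_m))\leq C(t_n+\log K)\leq Kt_n.$$
So it holds for $N\leq n<j_m$, and in the limit
\begin{equation}\label{slowest}
\ell(f^n(w))\leq Kt_n\quad\text{for all }n\geq N.
\end{equation}
Proposition \ref{rate}(i) now gives $\ell(f^n(w))\leq K^2\ell(f^n(y))$ for $n\geq N$. This excludes $y\prec w$, and the claim is proved.

It follows that $y\in[w,x]\subset\beta\subset L$, so $L$ is saturated. If $x$ is an endpoint, take $y=x$. The first case is then impossible, and in the second $w=x$. Thus \eqref{slowest} implies $t_n\to\infty$.
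\end{proof}

\begin{lemma}\label{endpoint}
Every non-empty saturated set contains an endpoint.
\end{lemma}

\begin{proof}
By Zorn's lemma it is enough to consider a minimal non-empty saturated set $X$. For $x\in X$ let $X_x\subset X$ be the closure of $\{y:y\preceq x\}$. If some $X_x$ is uniform, then its least element is an endpoint.

Suppose that none is uniform. By \eqref{convex}, Lemma \ref{sat} and minimality, $X_x=X$ for all $x\in X$. By Baire's theorem, some set $f^{-n}(Z')$ contains a non-empty relatively open subset of $X$. So for each $x\in X$ there is $y\preceq x$ with $f^n(y)\in Z'$, and then $f^n(x)\in\gamma_{f^n(y)}\subset Z$. Hence $f^n(X)\subset Z$ and $X$ is uniform, a contradiction.
\end{proof}

\begin{lemma}\label{full}
A saturated set does not separate the plane.
\end{lemma}

\begin{proof}
Suppose that $X$ is saturated and $U$ is a bounded component of $\C\setminus X$. Each $f^n(U)$ is a bounded domain whose boundary lies in $f^n(X)$, and hence in the Julia set. If $U$ were in the Fatou set, then these domains would be Fatou components. Functions in $\mathcal S$ have no wandering domains \cite{el}, so the points of $\partial U$ would have bounded orbits. This is impossible, and so $U$ meets the Julia set.

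The fixed points of $f^2$ form an infinite discrete set \cite{berg} which is permuted by $f$. So infinitely many of them lie in $Z'$. By Montel's theorem one of these, $\zeta$, lies in some $f^n(U)$. The curve $\{w\in Z:w\succeq\zeta\}$ must meet $\partial f^n(U)\subset f^n(X)$. Apart from $\zeta$, this curve lies on one hair by Proposition \ref{known}. Since $f^n(X)$ is saturated and closed, it contains $\zeta$. But $\zeta\notin E$.
\end{proof}

For exponential maps, hairs with a common landing point have nearly equal addresses, because they cannot cross their $2\pi i$-translates; compare \cite{sz,frs}. The last lemma is our substitute for this. It rests on a theorem of Przytycki \cite[Theorem 1.2]{prz}: on a punctured surface of Euler characteristic $\chi<0$, a family of pairwise non-homotopic essential simple arcs between punctures, any two of which cross at most once, has at most $2|\chi|(|\chi|+1)$ members.

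\begin{lemma}\label{comparable}
There is $Q\geq1$ such that $\ell(F_0(x))\leq Q\ell(F_0(y))$ whenever $x$ and $y$ lie in a common saturated continuum.
\end{lemma}

\begin{proof}
Consider triples $(Y,u,v)$, where $Y$ is a saturated continuum and $u,v\in Y$ have their tails in $W$. By Lemma \ref{full}, $Y$ has arbitrarily small Jordan neighborhoods $U\subset\C\setminus S$. Go from $p$ to $u$ in $W$, then to $v$ in $U$, and then back to $p$ in $W$. This defines a class $\eta(Y,u,v)\in\pi_1(\C\setminus S,p)$, independent of the choices. The class is unchanged if we slide $u$ or $v$ along its tail and add the traversed arc to $Y$.

Let $x,y$ lie in a saturated continuum $X$. After sliding them along their tails, we may assume that $(f(X),f(x),f(y))$ is such a triple. Then $x\in F_0(x)$ and $y\in F_0(y)$. The component of $f^{-1}(U)$ containing $X$ is mapped homeomorphically onto $U$. So $\eta(f(X),f(x),f(y))$ has a lift from $b_{F_0(x)}$ to $b_{F_0(y)}$. By Proposition \ref{loop}, it remains to show that only finitely many classes $\eta(Y,u,v)$ occur.

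Take finitely many triples $(Y_i,u_i,v_i)$ with distinct non-trivial classes, and let $Y=\bigcup Y_i$. By sliding, arrange that any two of the tails $\gamma_{u_i},\gamma_{v_j}$ are equal or disjoint, and that each meets $Y$ only in its initial point. The finitely many components of $Y$ are saturated. So they have pairwise disjoint Jordan neighborhoods $U_c\subset\C\setminus S$.

Inside each $U_c$ choose a closed Jordan neighborhood $D_c$ of the component. Make these so small that each tail meets only the disc $D_c$ in which it begins, and stays in $U_c$ until its last point on $D_c$. Deleting these initial pieces leaves disjoint rays in $W$, attached to the boundaries of the discs. The $i$th class is obtained by coming in along one ray, crossing a disc, and leaving along another ray.

Now take a Jordan curve $\Gamma$ which surrounds $\{|z|\leq R_0\}$ and all the discs, and meets $\delta$ exactly once. Stop each ray when it first reaches $\Gamma$. The exterior of $\Gamma$, with $\delta$ removed, is a simply connected subdomain of $W$. In it, join the ends of the rays to one point $p'$ by arcs which are otherwise disjoint. Since $W$ is simply connected, we may use $p'$ as the base point in place of $p$.

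Where several triples use the same ray, replace the extended ray by parallel copies. In each $D_c$, join the required pairs of boundary points by chords, any two crossing at most once. Our classes are now represented by simple loops at $p'$ which pairwise cross at most once. These are essential and pairwise non-homotopic arcs on the sphere punctured at $S\cup\{p',\infty\}$. Przytycki's theorem bounds their number in terms of the size of $S$.
\end{proof}

\section{Main results}

The four lemmas show that uniformity survives Hausdorff limits within $E$.

\begin{proposition}\label{limit}
If a continuum $L\subset E$ is a Hausdorff limit of uniform continua, then $L$ is uniform.
\end{proposition}

\begin{proof}
Suppose not. By Lemmas \ref{sat} and \ref{endpoint}, $L$ is saturated and contains a point $x$ with $t_n(x)\to\infty$. Let $y\in L$. Lemma \ref{comparable}, applied to each $f^n(L)$, gives $\ell(F_n(x))\leq Q\ell(F_n(y))$ for all $n$. So $t_n(y)\geq t_n(x)/(2Q)$ by Proposition \ref{rate}(iii). By Proposition \ref{rate}(ii) there is $N$, independent of $y$, with $f^N(y)\in Z$. Thus $L$ is uniform, a contradiction.
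\end{proof}

We now pass to arbitrary continua. The first step below is a nested intersection argument of the kind used in \cite[Proposition 4.1]{frs}.

\begin{theorem}\label{main}
Let $f\in\mathcal S$ have finite order, and let $E$ be $I(f)$ or $A(f)$. If $E$ contains no singular value, then every continuum in $E$ is a point or an arc of a single hair, and $f^n\to\infty$ uniformly on it.
\end{theorem}

\begin{proof}
Suppose that $E$ contains a non-uniform continuum. The closed sets $Z'_n=f^{-n}(Z')$ cover $E$. We claim that there are a non-uniform continuum $B\subset E$ and an integer $N$ such that
\begin{equation}\label{baire}
\text{every continuum in }B\setminus Z'_N\text{ is uniform.}
\end{equation}
Otherwise we could choose non-uniform continua $B_0\supset B_1\supset\cdots$ with $B_n\cap Z'_n=\varnothing$. A point of their intersection would lie in no $Z'_n$, which is impossible.

For $x\in B$ let $\alpha(x)$ be the union of the uniform subcontinua of $B$ which contain $x$. This is an order-convex subset of a hair. Its closure is uniform by \eqref{convex} and Proposition \ref{limit}. So $\alpha(x)$ is itself a uniform continuum, and $\alpha(x)\neq B$. Moreover
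\begin{equation}\label{meets}
\alpha(x)\cap Z'_N\neq\varnothing.
\end{equation}
For otherwise boundary bumping \cite[Corollary 5.5]{nad} would give a strictly larger continuum in $B\setminus Z'_N$, and it would be uniform by \eqref{baire}.

Let $\sigma(x)=(F_n(x))_{n\geq N}$, regarded as a point in a product of discrete spaces. The map $\sigma$ is constant on hairs. It is continuous on $B\cap Z'_N$, where it equals the address of $f^N(x)$. We show that it is continuous on all of $B$.

Let $x_k\to x$ in $B$, and choose $y_k\in\alpha(x_k)\cap Z'_N$. Every subsequence has a further subsequence along which $\alpha(x_k)\to L$ and $y_k\to y$. The continuum $L\subset B$ contains $x$ and $y$, and it is uniform by Proposition \ref{limit}. Along this subsequence, therefore,
$$\sigma(x_k)=\sigma(y_k)\to\sigma(y)=\sigma(x).$$
So $\sigma$ is continuous, and hence constant, on $B$.

Thus all points of the compact set $P=f^N(B)\cap Z'$ have the same address. By Observation \ref{head}, two of them satisfy $z\prec w$ if and only if $\ell(f^n(w))>K\ell(f^n(z))$ for some $n$. This is an open condition, so $P$ has a least element $u$ and a greatest element $v$. By Proposition \ref{known}(iii), $P$ lies in the interval $[u,v]$ of one hair.

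Each interval $f^N(\alpha(x))$ meets $[u,v]$ by \eqref{meets}. Hence $f^N(B)\cup[u,v]$ is a compact order-convex subset of that hair. It is uniform by \eqref{convex} and Proposition \ref{limit}. Then $B$ is uniform, a contradiction.
\end{proof}

\begin{corollary}\label{paths}
Under the hypotheses of Theorem \ref{main}, the path components of $E$ are its hairs. The set $E$ is neither path-connected nor a spider's web.
\end{corollary}

\begin{proof}
The image of a path is a continuum, and there are infinitely many hairs. The boundary of a bounded simply connected domain is a continuum which separates the plane, so it is not an arc.
\end{proof}

\begin{corollary}
Let $f\in\mathcal S$ have finite order, and let $E$ be $I(f)$ or $A(f)$. If $E$ is a spider's web, then $E$ contains a critical value.
\end{corollary}

\begin{proof}
By Corollary \ref{paths}, $E$ contains a singular value. In either case $I(f)$ is a spider's web \cite{rs}. Asymptotic values of functions in $\mathcal S$ are logarithmic, so $f$ has no finite asymptotic value by \cite[Theorem 1.4]{six}.
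\end{proof}

\section{The cosine family}

We now allow $E$ to contain singular values. Propositions \ref{size} and \ref{known} and Observation \ref{head} remain available.

Conjugating a cosine map by a translation, we can move any chosen critical point to $0$. The map becomes
$$f(z)=\lambda\cosh z+\mu,\qquad\lambda\neq0.$$
It sends the imaginary axis onto the segment between the critical values, so we may take $\delta$ on that axis. The imaginary part then varies by at most some constant $H$ on each fundamental domain. Put
$$T=\{z:|\re f^n(z)|\geq\tfrac12|f^n(z)|\text{ for all }n\geq1\}.$$
Then $f(T)\subset T$, and both $T$ and $E$ are invariant under $z\mapsto\pm z+2\pi ik$ for $k\in\mathbb Z$.

\begin{lemma}\label{ray}
Every $z\in E$ is the initial point of a path $\gamma:[0,\infty)\to E$ such that $\im\gamma$ is bounded, $|\re\gamma(t)|\to\infty$, and $\gamma(t)\in T$ for all large $t$.
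\end{lemma}

\begin{proof}
Choose $m$ with $f^m(z)\in Z'$, and take the curve from $f^m(z)$ to $\infty$ given by Proposition \ref{known}(iii). It lies in $E$. Since $f$ has no finite asymptotic value, the curve has a lift $\gamma$ under $f^m$ beginning at $z$.

By \eqref{compare}, $f^n\to\infty$ uniformly on $\gamma$. Also $f^n(\gamma(t))\to\infty$ as $t\to\infty$ for each $n$; for $n>m$ this follows from Proposition \ref{size}. Hence $\gamma([t_0,\infty))\subset Z$ for some $t_0$. This connected set has a single address, so
$$|\im f^n(\gamma(t))|\leq|f^n(\gamma(t_0))|+H\qquad(n\geq0,\ t\geq t_0).$$
The case $n=0$ gives the first two properties.

Take $K$ so large that $(e+r)^K-e\geq2(r+H)$ for all $r\geq0$. For large $t$ we have $\ell(\gamma(t))>K\ell(\gamma(t_0))$. Observation \ref{head} then gives $|f^n(\gamma(t))|\geq2|\im f^n(\gamma(t))|$ for all $n$, so $\gamma(t)\in T$.
\end{proof}

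Suppose now that the critical point $0$ lies in $E$. Let $\gamma$ be the path of Lemma \ref{ray} for $z=0$. Replacing $\gamma$ by $-\gamma$ if necessary, assume that $\re\gamma(t)\to+\infty$. For $x>0$ let $\Lambda(x)$ be the first point of $\gamma$ with real part $x$, and put $\Lambda(-x)=-\Lambda(x)$.

Let $x_0$ be a large constant. If $|x|\geq x_0$, then $\Lambda(x)+2\pi i\mathbb Z\subset T$. If $x_0\leq|x|,|x'|\leq r$, then $\Lambda(x)$ and $\Lambda(x')$ are joined through $0$ by a path in $\gamma\cup(-\gamma)\subset E$ on which $|\re z|\leq r$. We call this path a \textit{bridge}. The imaginary parts of bridges are uniformly bounded.

A \textit{gap} is a vertical segment of length at most $2\pi$, with both ends in $T$, on which $|\re z|\geq x_0$. For $\rho\geq3x_0$, a \textit{$\rho$-path} is a path in the annulus $\{\rho/3\leq|z|\leq3\rho\}$ made up of finitely many paths in $E$ and finitely many gaps on which $|\re z|\geq\rho/3$.

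Let $m=\lceil\rho/\pi\rceil$ and $\rho/3\leq|x|,|x'|\leq1.1\rho$. The vertical segment between the two points $\Lambda(x)\pm2\pi im$ is a union of gaps, and is a $\rho$-path. The translates by $\pm2\pi im$ of the bridge from $\Lambda(x)$ to $\Lambda(x')$ are also $\rho$-paths. Taking $x'=-x$, we obtain a closed $\rho$-path $\Gamma_{\rho,x}$ with two vertical sides, a top and a bottom. It winds once around $0$. These are our barriers, and we close each of their gaps by pulling back a larger barrier.

\begin{lemma}\label{gap}
Suppose that $0\in E$. There is $c>0$ such that, for all large $x_0$, the ends of every gap are joined by a path in $E$ which stays within $2c$ of the gap.
\end{lemma}

\begin{proof}
Let $G$ be a gap from $u$ to $v$, and put $\rho=\frac12|\lambda|e^{|\re u|}$. As $\re z\to\pm\infty$ we have $f(z)=\frac12\lambda e^{\pm z}(1+o(1))$. So $0.9\rho\leq|f|\leq1.1\rho$ on $G$, and $\arg f$ varies by at most $2\pi+1$ on $G$. Since $u,v\in T$, the numbers $x=\re f(u)$ and $x'=\re f(v)$ satisfy $\rho/3\leq|x|,|x'|\leq1.1\rho$. The points $f(u),f(v)\in T$ lie on vertical sides of $\Gamma_{\rho,x}$ and $\Gamma_{\rho,x'}$ respectively.

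Go up from $f(u)$ to $\Lambda(x)+2\pi im$, then $k$ times around $\Gamma_{\rho,x}$, then along the translated bridge to $\Lambda(x')+2\pi im$, and finally down to $f(v)$. This is a $\rho$-path. For some integer $k$ with $|k|\leq2$ it is homotopic to $f(G)$ in the annulus, with fixed ends. Its lift from $u$ then ends at $v$. The modulus varies by a bounded factor along the $\rho$-path, and the argument by a bounded amount. So the diameter of the lift is bounded independently of $G$ and $x_0$.

Let $P_0(G)$ be the linear parametrization of $G$ on $[0,1]$. Let $P_1(G)$ be the lift just constructed, parametrized on $[0,1]$ so that $f\circ P_1(G)$ traverses each of its gaps linearly. There is a constant $c$ with $\|P_1(G)-P_0(G)\|_\infty\leq c$ for every gap $G$. Take $x_0$ so large that the branches of $f^{-1}$ are defined, with derivative at most $\frac12$ in modulus, on the closed $2c$-neighborhood of every gap. These neighborhoods are convex.

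Define $P_{n+1}(G)$ from $P_1(G)$ by replacing the lift of each gap $G'$ with the corresponding lift of $P_n(G')$. By induction on $n$, simultaneously for all gaps, this is well defined and
$$\|P_{n+1}(G)-P_n(G)\|_\infty\leq2^{-n}c.$$
So $P_n(G)$ converges to a path $P(G)$ from $u$ to $v$ which stays within $2c$ of $G$. It consists of lifts of paths in $E$ and lifts of the paths $P(G')$.

Let $z$ be a point of $P(G)$. If some iterate of $z$ lands on one of the paths in $E$ used in the construction, then $z\in E$. Otherwise there are gaps $G_0=G,G_1,G_2,\dots$ with $f^n(z)$ on $P(G_n)$, where the values $r_n$ of $|\re|$ on $G_n$ satisfy
$$r_0\geq x_0\quad\text{and}\quad r_{n+1}\geq\tfrac16|\lambda|e^{r_n}.$$
Since $M(r)\leq|\lambda|e^r+|\mu|$ and $x_0$ is large, induction gives $r_n\geq2M^n(x_0/2)$. Therefore $|f^n(z)|\geq r_n-2c\geq M^n(x_0/2)$ for all $n$, and $z\in A(f)\subset E$.
\end{proof}

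\begin{theorem}\label{cosine}
Let $f(z)=ae^z+be^{-z}$ with $ab\neq0$, and let $E$ be $I(f)$ or $A(f)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $E$ contains at least one of the two critical values.
\item[(ii)] Every compact subset of $\C$ is surrounded by a Jordan curve in $E$.
\item[(iii)] $E$ is path-connected.
\item[(iv)] $E$ is a spider's web.
\end{enumerate}
If they fail, then every non-degenerate continuum in $E$ is an arc.
\end{theorem}

\begin{proof}
Assume (i), and normalize so that $0\in E$. Replace each gap of $\Gamma_{\rho,\rho}$ by the path from Lemma \ref{gap}. For large $\rho$ we obtain a closed path in $E$ which winds once around the disc $\{|z|<\rho/3-2c\}$. Its image is a locally connected continuum separating that disc from $\infty$. So it contains a Jordan curve which surrounds the disc \cite[\S61.II]{kur}. This proves (ii).

Assume (ii). By Lemma \ref{ray}, any two points of $E$ are joined in $E$ to a Jordan curve in $E$ which surrounds both. This gives (iii), and (ii) and (iii) together give (iv).

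If (i) fails, then $E$ contains no singular value. Theorem \ref{main} gives the last assertion, and (iii) and (iv) fail by Corollary \ref{paths}.
\end{proof}

\begin{corollary}
$I(\cosh)$ and $A(\cosh)$ are path-connected.
\end{corollary}

\begin{proof}
Here $M(r)=\cosh r>r$ for all $r>0$. So the critical value $1$ lies in $A(\cosh)$.
\end{proof}

\begin{remark}
The function $f(z)=\cosh z-1$ has a superattracting fixed point at $0$, so \cite[Theorem 4.2]{rem24} does not apply to it. Its other critical value $-2$ is fast escaping, because $f$ is even and $M(r)=f(r)>r$ for $r\geq2$. Hence $I(f)$ and $A(f)$ are path-connected spiders' webs for this function too.
\end{remark}

\begin{thebibliography}{99}

\bibitem{berg} W. Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. 29 (1993), 151--188.

\bibitem{bh} W. Bergweiler and A. Hinkkanen, \emph{On semiconjugation of entire functions}, Math. Proc. Cambridge Philos. Soc. 126 (1999), 565--574.

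\bibitem{el} A. Eremenko and M. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier 42 (1992), 989--1020.

\bibitem{evd} V. Evdoridou, \emph{Fatou's web}, Proc. Amer. Math. Soc. 144 (2016), 5227--5240.

\bibitem{er} V. Evdoridou and L. Rempe-Gillen, \emph{Non-escaping endpoints do not explode}, Bull. Lond. Math. Soc. 50 (2018), 916--932.

\bibitem{frs} M. F\"orster, L. Rempe and D. Schleicher, \emph{Classification of escaping exponential maps}, Proc. Amer. Math. Soc. 136 (2008), 651--663.

\bibitem{kur} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

\bibitem{lip} D. S. Lipham, \emph{The topological dimension of radial Julia sets}, arXiv:2002.00853.

\bibitem{nad} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{prz} P. Przytycki, \emph{Arcs intersecting at most once}, Geom. Funct. Anal. 25 (2015), 658--670.

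\bibitem{rem11} L. Rempe, \emph{Connected escaping sets of exponential maps}, Ann. Acad. Sci. Fenn. Math. 36 (2011), 71--80.

\bibitem{rem24} L. Rempe, \emph{Spiders' webs in the Eremenko--Lyubich class}, arXiv:2410.20998.

\bibitem{rrs} L. Rempe, P. J. Rippon and G. M. Stallard, \emph{Are Devaney hairs fast escaping?}, J. Difference Equ. Appl. 16 (2010), 739--762.

\bibitem{rs} P. J. Rippon and G. M. Stallard, \emph{Fast escaping points of entire functions}, Proc. Lond. Math. Soc. 105 (2012), 787--820.

\bibitem{rrrs} G. Rottenfu{\ss}er, J. R\"uckert, L. Rempe and D. Schleicher, \emph{Dynamic rays of bounded-type entire functions}, Ann. of Math. 173 (2011), 77--125.

\bibitem{ros} G. Rottenfu{\ss}er and D. Schleicher, \emph{Escaping points of the cosine family}, in: Transcendental Dynamics and Complex Analysis, Cambridge Univ. Press, 2008, 396--424.

\bibitem{sz} D. Schleicher and J. Zimmer, \emph{Escaping points of exponential maps}, J. Lond. Math. Soc. 67 (2003), 380--400.

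\bibitem{six} D. J. Sixsmith, \emph{Dynamical sets whose union with infinity is connected}, Ergodic Theory Dynam. Systems 40 (2020), 789--798.

\end{thebibliography}

\end{document}
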